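\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ol}{\mathcal O}
\newcommand{\proj}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\li}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Picard number of manifolds connected by\\ rational curves of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,H)$ be a complex polarized manifold of dimension $n\ge 2$ in which two general points lie on a rational curve of $H$-degree $d$. We prove that its Picard number $\rho_X$ is less than $e\,n\,d^n$, and that for $d$ large with respect to $n$ the largest possible value is exactly $d^n$. More precisely, in this range $\rho_X+H^n\le d^n+1$, with equality only for blow-ups of $\proj^n$ at distinct points. For manifolds covered by lines the order of growth drops to $d^{n-1}$.
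\end{abstract}

\noindent{\footnotesize {\it Mathematics Subject Classification}: Primary 14M22; Secondary 14C20, 14E30.\\
{\it Key words and phrases}: Rationally connected manifolds, Picard number, movable curves.}

\section{Introduction}

Since the work of Campana \cite{Ca} and of Koll\'ar, Miyaoka and Mori \cite{KMM}, the degree of the rational curves joining two general points has been the basic measure of the size of a rationally connected manifold. Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and $H$ an ample line bundle on it. We call $(X,H)$ an \emph{RC$_d$-manifold} if there is a family $V$ of irreducible rational curves with $H\cdot V=d$ which has a member through two general points. A classical argument, going back to Fano, gives $H^n\le d^n$ (see \cite[V.2]{Ko}).

The corresponding problem for the Picard number $\rho_X$ has been studied one degree at a time. For $d=2$ and $H$ very ample, Ionescu and Russo \cite{IR} proved that $\rho_X\le 2$. For $d=3$, Occhetta and Paterno proved in \cite{OP1} that $\rho_X\le3$ if $X$ is covered by lines, i.e.\ by rational curves of $H$-degree one, and observed that otherwise $\rho_X$ can grow with $n$. In \cite{OP2} they showed that the remaining manifolds are blow-ups of manifolds of Picard number one. These results rest on a list of the ways in which a conic or a cubic can degenerate, and such a list is not available in higher degree. For arbitrary $d$, effective very ampleness and the Lefschetz theorem give a bound $c(n)d^n$, but with a very large constant $c(n)$.

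Here we treat all degrees together. The blow-up of $\proj^n$ at $d^n-1$ general points is an RC$_d$-manifold of Picard number $d^n$ for every $d\ge3$ (Example (\ref{points})). Our first result says that this is never far from the maximum. Throughout the paper $e=2.718\ldots$

\begin{theorem}\label{main1}
Let $(X,H)$ be an RC$_d$-manifold of dimension $n$. Then
\begin{itemize}
\item[(a)] $\rho_X< e\,n\,d^n$;
\item[(b)] $\rho_X\le 4(n+1)^4d^{n-1}$ if $X$ is covered by lines;
\item[(c)] $\rho_X+H^n\le d^n+140(n+1)^5d^{n-1}$.
\end{itemize}
\end{theorem}

The exponent of $d$ in (b) is optimal for $n\ge3$, by Example (\ref{products}). In large degree, and in degree three, we obtain the exact bound and describe the border case.

\begin{theorem}\label{main2}
Let $(X,H)$ be an RC$_d$-manifold of dimension $n$, with $d\ge 300(n+1)^{n+6}$ or $d=3$. Then
$$\rho_X+H^n\le d^n+1 .$$
Equality holds if and only if $X$ is the blow-up $\varphi:X\to\proj^n$ of a finite, possibly empty, set of points and $H=\varphi^*\Ol(d)-\sum E_i$, where the $E_i$ are the exceptional divisors. In particular the largest Picard number of an $n$-dimensional RC$_d$-manifold is $d^n$.
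\end{theorem}

The case $d=3$ is a short deduction from \cite{OP1,OP2}. The case of large degree comes from a structure theorem for all the manifolds which are close to the bound.

\begin{theorem}\label{main3}
Let $(X,H)$ be an RC$_d$-manifold with $d\ge 300(n+1)^{n+6}$, and set $\eta=\frac12(n+1)^{-(n+1)}$. If $\rho_X+H^n\ge(1-\eta)d^n$, then there is a birational contraction $\psi:X\dashrightarrow\proj^n$ with $\psi_*H=\Ol(d')$ and $d'\le d$. In particular $X$ is rational.
\end{theorem}

We do not know whether Theorem (\ref{main2}) holds for $4\le d<300(n+1)^{n+6}$. In that range we only have Theorem (\ref{main1}).

The proofs for general $d$ do not use degenerations of the curves of $V$. We keep just one property of the class $[V]$, a bound on the slopes of the subsheaves of $\Omega_X$. The movable classes with this property form a convex set, and we replace $[V]$ by a suitable extreme point $\beta$. A Jordan--H\"older argument shows that at most $n$ independent slope conditions are equalities at $\beta$. This forces $\beta$ to vanish on at least $\rho_X-n$ prime divisors. We count these divisors first by adjunction and then, more precisely, as components of the ramification divisor of a rational map to $\proj^n$ whose degree on $\beta$ is bounded independently of $d$.

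Bounding volumes by means of jets and of the slopes of the tangent bundle is due to Ran and Clemens \cite{RC}; see \cite{LyZ,BY} for recent versions. Our Proposition (\ref{volume}) combines this method with differentiation of sections as in \cite{EKL,AI}. A strategy of similar shape, based on a face of the nef cone of bounded dimension and codimension, is used in \cite{Xu} for Calabi--Yau threefolds.

\section{Background material}

\subsection{Movable classes and slopes}

We write $N^1(X)$ and $N_1(X)$ for the real vector spaces of divisors and of $1$-cycles modulo numerical equivalence. A \emph{family of rational curves} $V$ is an irreducible component of $\textrm{Ratcurves}^n(X)$, and $[V]$ is the class of its members.

\begin{definition}
A class $\beta\in N_1(X)$ is \emph{movable} if $D\cdot\beta\ge0$ for every effective divisor $D$. The \emph{slope} of a nonzero torsion-free sheaf $\mathcal E$ is $c_1(\mathcal E)\cdot\beta/\rk\mathcal E$, and $\mu^{\max}_\beta(\mathcal E)$ is the supremum of the slopes of its nonzero subsheaves.
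\end{definition}

\begin{theorem}{\rm(\cite[Theorem 4.2]{GKP})}\label{tensor}
For every movable class $\beta$ and all nonzero torsion-free sheaves $\mathcal E,\mathcal E'$ we have
$\mu^{\max}_\beta\big((\mathcal E\otimes\mathcal E')^{\vee\vee}\big)=\mu^{\max}_\beta(\mathcal E)+\mu^{\max}_\beta(\mathcal E')$.
\end{theorem}

A \emph{foliation} is a nonzero saturated subsheaf $\cF\subseteq T_X$ closed under the Lie bracket, and $K_\cF=-c_1(\cF)$. We allow $\cF=T_X$.

\subsection{Separation of jets}

\begin{definition}
For a big $\Q$-divisor $L$, let $\eps(L)$ be the supremum of the numbers $q/m$ such that $mL$ is integral and $|mL|$ separates $q$-jets at a general point.
\end{definition}

This invariant is homogeneous of degree one. If $L'-L$ is pseudoeffective then $\eps(L')\ge\eps(L)$, because $L'-(1-\delta)L$ is big for every $\delta>0$. If $X$ is covered by curves of $L$-degree at most $c$, then $\eps(L)\le c$. If $L$ is ample on a projective variety, its Seshadri constant at a very general point is at least $\eps(L)$ \cite[Theorem 5.1.17]{La}.

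\begin{proposition}{\rm(\cite[Propositions 6.6 and 6.8]{ELMNP})}\label{adjjets}
If $L$ is a big integral divisor with $\eps(L)>n+1$, then $|K_X+L|$ separates $1$-jets at a general point.
\end{proposition}

The next statement is the usual Wronskian computation.

\begin{lemma}\label{wronski}
Let $L$ be a big $\Q$-divisor and $\cF$ a foliation of rank $r$. Then $L+tK_\cF$ is pseudoeffective for $0\le t\le\eps(L)/(r+1)$.
\end{lemma}

\begin{proof}
Assume that $|mL|$ separates $q$-jets at a general point. Outside a subset of codimension two $\cF$ is a subbundle of $T_X$. There the $q$-jets of $mL$ along the leaves form a vector bundle, filtered with quotients $S^i\cF^\vee\otimes\Ol(mL)$, $0\le i\le q$. Its first Chern class is
$$\binom{q+r}{r}\Big(mL+\frac{q}{r+1}K_\cF\Big).$$
This class is effective, since the bundle is generically generated by global sections. We conclude because the pseudoeffective cone is closed, convex and contains $L$.
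\end{proof}

\subsection{Adjunction and contractions}

\begin{definition}
We call $(X,H)$ \emph{special} if $K_X+(n-1)H$ is not nef.
\end{definition}

\begin{theorem}{\rm(Fujita, Ionescu; see \cite[Section 7.2]{BS})}\label{special}
A special pair is $(\proj^n,\Ol(1))$, $(\proj^2,\Ol(2))$, a quadric with its hyperplane bundle, or a scroll over a curve. In particular $\rho_X\le2$, and $X$ is covered by lines unless $(X,H)=(\proj^2,\Ol(2))$.
\end{theorem}

A \emph{birational contraction} is a birational map whose inverse contracts no divisor. The minimal model program with scaling of $H$ gives the following.

\begin{theorem}{\rm(\cite[Corollaries 1.3.3 and 1.4.2]{BCHM})}\label{mmp}
If $K_X$ is not pseudoeffective, there are a number $\tau>0$, a birational contraction $\psi:X\dashrightarrow Y$ onto a terminal $\Q$-factorial projective variety and a Mori fiber space $Y\to Z$, such that $H+\tau K_X$ is pseudoeffective and $\psi_*H+\tau K_Y$ is numerically trivial on the fibers.
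\end{theorem}

\begin{theorem}{\rm(\cite[Theorem 2]{LZ})}\label{seshadri}
Let $F$ be a klt Fano variety of dimension $r$. If the Seshadri constant of $-K_F$ at some smooth point is greater than $r$, then $F\simeq\proj^r$.
\end{theorem}

\section{Examples}

\begin{example}\label{points} ({\bf Blow-ups of general points})\\
Let $\varphi:X\to\proj^n$ be the blow-up of $k$ general points and $H=\varphi^*\Ol(d)-\sum E_i$, with $d\ge3$. Then $H$ is ample as soon as $k<d^n$ (\cite{Ba}, extending \cite{Ku,An}). The strict transforms of lines make $(X,H)$ an RC$_d$-manifold, with $\rho_X=k+1$ and $H^n=d^n-k$. For $k=d^n-1$ we get $\rho_X=d^n$.
\end{example}

\begin{example} ({\bf Very ample polarizations})\\
Blow up instead the $(d-1)^n$ common zeros of $n$ general forms of degree $d-1\ge1$. Then $X\subset\proj^n\times\proj^{n-1}$ is the graph of the map given by these forms, and $H=\varphi^*\Ol(d)-\sum E_i$ is the restriction of $\Ol(1,1)$. So the leading term in Theorem (\ref{main1})(c) is optimal for embedded manifolds too.
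\end{example}

\begin{example}\label{products} ({\bf Products})\\
Let $n\ge3$ and $d\ge4$. Let $(X',H')$ be an RC$_{d-1}$-manifold of dimension $n-1$ and Picard number $(d-1)^{n-1}$. Then $X'\times\proj^1$, polarized by $H'\boxtimes\Ol(1)$, is an RC$_d$-manifold covered by lines, of Picard number $(d-1)^{n-1}+1$.
\end{example}

\begin{example} ({\bf A family meeting every divisor})\\
A smooth cubic surface is RC$_3$ with respect to its singular hyperplane sections, which meet every curve. It is also RC$_3$ with respect to a family of twisted cubics, whose general member is disjoint from six lines. Proposition (\ref{extreme}) is a numerical substitute, on any RC$_d$-manifold which is not special, for the passage from the first family to the second.
\end{example}

\section{Preliminaries}

\begin{definition}
A movable class $\beta$ is \emph{admissible} if $\mu^{\max}_\beta(\Omega_X)\le-\frac{n+1}{n}$. In particular $-K_X\cdot\beta\ge n+1$.
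\end{definition}

\begin{lemma}\label{Vadm}
If $(X,H)$ is RC$_d$ with respect to $V$, then $[V]$ is admissible. So is $[V]+t[\li]$, for every $t\ge0$ and every dominating family of rational curves $\li$.
\end{lemma}

\begin{proof}
These classes are movable, so it is enough to consider a saturated subsheaf $\cS\subseteq\Omega_X$, of rank $q\ge1$. A general member $f:\proj^1\to X$ of $V$ has $f^*T_X=\bigoplus\Ol(a_i)$ with all $a_i\ge1$. It avoids the subset of codimension two where $\cS$ is not a subbundle \cite[II.3.7]{Ko}. Hence every summand of $f^*\cS$ has negative degree.

If $f^*\cS=\Ol(-1)^{\oplus q}$, the map $f^*\cS\to\Omega_{\proj^1}=\Ol(-2)$ is zero, so $\cS$ annihilates the tangent vectors of the general member of $V$. This is impossible: since $H^1(f^*T_X(-2))=0$, these vectors are dense in $T_X$. Therefore
$$c_1(\cS)\cdot V\le-(q+1)\le-\tfrac{n+1}{n}\,q .$$
The general member of $\li$ is free, so in the same way $c_1(\cS)\cdot\li\le0$.
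\end{proof}

The bound $H^n\le d^n$ holds for every admissible class, and a divisor whose volume is large must separate many jets.

\begin{proposition}\label{volume}
Let $\beta$ be admissible and $L$ a big $\Q$-divisor. Set $\ell=L\cdot\beta$ and $\eps=\eps(L)$. Then
$$\frac{\eps}{\ell}\le\frac{n+1}{-K_X\cdot\beta}\le1
\qquad\text{and}\qquad
\frac{\vol(L)}{\ell^n}\le1-\Big(1-\frac\eps\ell\Big)^{n+1}\le(n+1)\frac\eps\ell .$$
\end{proposition}

\begin{proof}
We have $\ell>0$, since $L$ is big and $\beta\neq0$ is movable. The first assertion follows from Lemma (\ref{wronski}) with $\cF=T_X$.

Let $m$ be large and divisible, $W=H^0(X,mL)$ and $N=\dim W$. Set $\cK_0=W\otimes\Ol_X$, and for $j\ge1$ let $\cK_j$ be the kernel of the map from $\cK_0$ to the bundle of $(j-1)$-jets of $mL$. Then $\cK_j=0$ for $j\gg0$, and $\cK_j/\cK_{j+1}$ is a subsheaf of $S^j\Omega_X\otimes\Ol(mL)$. Its rank $h_j$ is the dimension of the space of leading terms of degree $j$ of the sections in $W$ at a general point $x$. Since $c_1(\cK_0)=0$, Theorem (\ref{tensor}) gives
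$$0\le\sum_j h_j\Big(m\ell-\frac{n+1}{n}\,j\Big).$$
As $\sum h_j=N$, this says that $\sum jh_j\le\frac{n}{n+1}m\ell N$. Hence
\begin{equation}\label{mean}
\frac{m\ell N}{n+1}\le\sum_{j\le m\ell}(m\ell-j)\,h_j .
\end{equation}

Let $q=\lfloor m\eps\rfloor+1$. The space $W$ does not separate $q$-jets at the generic point. So on a dense open set it is annihilated by a nonzero differential operator $P$ of some order $q'\le q$, and we may assume that the symbol $\sigma\in S^{q'}T_{X,x}$ of $P$ is nonzero. The operators $Q\circ P$ also annihilate $W$. Therefore the leading terms of degree $j$ are orthogonal to $\sigma\cdot S^{j-q'}T_{X,x}$, and
$$h_j\le\binom{j+n-1}{n-1}-\binom{j-q+n-1}{n-1},$$
where the last term is omitted for $j<q$. Substitute this in (\ref{mean}), divide by $m^{n+1}$ and let $m\to\infty$. We obtain
$$\frac{\ell\vol(L)}{(n+1)!}\le\frac{\ell^{n+1}-(\ell-\eps)^{n+1}}{(n+1)!}.$$
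The last inequality of the statement is Bernoulli's.
\end{proof}

For an admissible class $\beta$, let $v(\beta)$ be the supremum of $\vol(L)/(L\cdot\beta)^n$ over all big $\Q$-divisors $L$. By the proposition,
\begin{equation}\label{vbound}
0<v(\beta)\le\min\Big\{1,\ \frac{(n+1)^2}{-K_X\cdot\beta}\Big\}.
\end{equation}
A \emph{model} of $X$ is a birational morphism $\pi:X'\to X$ with $X'$ smooth and projective. For a divisor $G$ on $X'$ we set $\deg_\beta G=\pi_*G\cdot\beta$.

\begin{corollary}\label{mixed}
Let $G_0,G_1,G_2$ be nef $\mathbb R$-divisors on a model of $X$, and let $g_i\ge\deg_\beta G_i$ be positive numbers. With $v=v(\beta)$ we have
$$G_0^n\le v\,g_0^n,\qquad G_1\cdot G_0^{n-1}\le e\,v\,g_1g_0^{n-1},\qquad G_1\cdot G_2\cdot G_0^{n-2}\le e^2v\,g_1g_2g_0^{n-2}.$$
\end{corollary}

\begin{proof}
The first inequality holds because $G_0^n=\vol(G_0)\le\vol(\pi_*G_0)$. For the others, rescale so that all $g_i=1$, and apply the first one to $(n-1)G_0+G_1$ and to $(n-2)G_0+G_1+G_2$. All the terms in the expansions are nonnegative, so
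$$n(n-1)^{n-1}\,G_1\cdot G_0^{n-1}\le vn^n,\qquad n(n-1)(n-2)^{n-2}\,G_1\cdot G_2\cdot G_0^{n-2}\le vn^n,$$
with $0^0=1$. Now use $(1+1/j)^j<e$.
\end{proof}

\section{Admissible classes with plenty of trivial divisors}

In this section $(X,H)$ is not special, so $K_X+nH$ is ample. A prime divisor $D$ is \emph{$\beta$-trivial} if $D\cdot\beta=0$, and $k(\beta)$ denotes the number of such divisors. We first bound $k(\beta)$ from above for every admissible class, and then find an admissible class with $k(\beta)\ge\rho_X-n$.

\subsection{Counting trivial divisors}

Fix an admissible class $\beta$ and a real number $d\ge H\cdot\beta$. Notice that
$$0<(K_X+nH)\cdot\beta\le nd-n-1 .$$

\begin{lemma}\label{pencil}
Let $B$ be a reduced divisor on $X$. On some model of $X$, and on every model dominating it, there is a nef $\Q$-divisor $G$ such that $G-B'$ is effective, where $B'$ is the strict transform of $B$, and
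$$\deg_\beta G\le B\cdot\beta+nd-n-1 .$$
\end{lemma}

\begin{proof}
We may assume $B\ne0$. Choose $m$ such that $mH$ and $m(K_X+nH)$ are very ample, and $Z\in|m(K_X+nH)|$ with no component in common with $B$.

Let $D$ be a component of $B$ and $\widetilde D\to D$ a resolution. By Kawamata--Viehweg vanishing, $h^0(K_{\widetilde D}+jH)$ is given for $j\ge1$ by a polynomial of degree $n-1$. So it is nonzero for some $j$ with $1\le j\le n$. The direct image of $\omega_{\widetilde D}$ is a subsheaf of $\omega_D$, hence $H^0(D,\omega_D(jH))\ne0$. Since $H^1(X,K_X+jH)=0$, there is a divisor $E\in|K_X+D+jH|$ which does not contain $D$. Thus
$$mD+Z\sim mE+m(n-j)H$$
is linearly equivalent to an effective divisor not containing $D$. In other words, there is a rational function $g_D$ with polar divisor at most $mD+Z$ and with a pole of order exactly $m$ along $D$.

The polar divisor of $g=\sum_D g_D$ lies between $mB$ and $mB+Z$. On any model where $g$ is a morphism to $\proj^1$ we can take $G=\frac1m g^*(\infty)$.
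\end{proof}

\begin{corollary}\label{count}
In the above setting:
\begin{itemize}
\item[(a)] $k(\beta)\le e\,v(\beta)\,(nd-n-1)\,d^{n-1}$;
\item[(b)] in any bounded interval there are only finitely many numbers $E\cdot\beta$ with $E$ an effective integral divisor;
\item[(c)] there is $\delta>0$ such that $D\cdot\beta\ge\delta\,D\cdot H^{n-1}$ for every prime divisor $D$ which is not $\beta$-trivial.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma (\ref{pencil}) and Corollary (\ref{mixed}), every reduced divisor $B$ satisfies
\begin{equation}\label{degB}
B\cdot H^{n-1}\le G\cdot(\pi^*H)^{n-1}\le e\,v(\beta)\,(B\cdot\beta+nd-n-1)\,d^{n-1}.
\end{equation}
Each component of $B$ contributes at least one to the left side, which gives (a).

Effective divisors of bounded $H$-degree have finitely many numerical classes. So, by (\ref{degB}), prime divisors with bounded $D\cdot\beta$ have finitely many numerical classes. This gives (b), and also (c) for the divisors with $D\cdot\beta\le1$. For the remaining ones (c) follows directly from (\ref{degB}).
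\end{proof}

\subsection{Extreme admissible classes}

\begin{proposition}\label{extreme}
Let $\gamma$ be an admissible class. There are an admissible class $\beta$ and at most $n$ foliations $\cF_j$ such that
\begin{itemize}
\item[(a)] $H\cdot\beta\le H\cdot\gamma$ and $K_X\cdot\beta\le K_X\cdot\gamma$;
\item[(b)] $K_{\cF_j}\cdot\beta<0$ for every $j$;
\item[(c)] $N^1(X)$ is spanned by the $K_{\cF_j}$ and the $\beta$-trivial divisors.
\end{itemize}
In particular $\rho_X\le n+k(\beta)$.
\end{proposition}

\begin{proof}
The admissible classes $\alpha$ with $K_X\cdot\alpha\le K_X\cdot\gamma$ form a closed convex subset $\Gamma$ of $\overline{\textrm{NE}}(X)$. Since $H$ is ample, it attains its minimum on $\Gamma$ along a nonempty compact convex set. Let $\beta$ be an extreme point of this set. Then (a) holds and $\beta$ is an extreme point of $\Gamma$.

\medskip
{\bf Step 1} \quad The foliations.

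Set $\mu=\frac{n+1}{n}$, and for a subsheaf $\cS\subseteq\Omega_X$ let
$$w(\cS)=-c_1(\cS)\cdot\beta-\mu\rk\cS\ \ge0 .$$
Call $\cS$ \emph{tight} if $w(\cS)=0$. Since $w(\cS)+w(\cS')=w(\cS\cap\cS')+w(\cS+\cS')$, sums and intersections of tight subsheaves are tight. Saturating a subsheaf adds an effective divisor to its first Chern class. Hence the saturation of a tight subsheaf is tight, and the added divisor has $\beta$-trivial components.

Take a maximal chain $0=\cS_0\subsetneq\dots\subsetneq\cS_t$ of saturated tight subsheaves. By maximality $\cS_t$ contains every tight subsheaf. For each $j$ with $\cS_j\ne\Omega_X$ set $\mathcal Q_j=\Omega_X/\cS_j$ and $\cF_j=\mathcal Q_j^\vee\subseteq T_X$. There are at most $n$ such indices, and $\cF_0=T_X$.

Because $\cS_j$ is tight, $\mu_\beta^{\max}(\mathcal Q_j)\le-\mu$, which gives (b), and every nonzero torsion-free quotient of $\cS_j$ has slope at least $-\mu$. Integrability now follows from Miyaoka's argument \cite{Mi}. Exterior differentiation induces an $\Ol_X$-linear map $\cS_j\to(\bigwedge^2\mathcal Q_j)^{\vee\vee}$. By Theorem (\ref{tensor}), nonzero subsheaves of the target have slope at most $-2\mu$. So the map is zero, and $\cF_j$ is a foliation.

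\medskip
{\bf Step 2} \quad The span $U$ of the $K_{\cF_j}$ and of the $\beta$-trivial divisors contains $c_1(\cS)$ for every tight $\cS$.

Since $K_{\cF_j}=K_X-c_1(\cS_j)$, the space $U$ contains $K_X$ and all the $c_1(\cS_j)$. The sheaf $\mathcal T_j=(\cS\cap\cS_j)+\cS_{j-1}$ is tight. By the maximality of the chain its saturation is $\cS_{j-1}$ or $\cS_j$, so $c_1(\mathcal T_j)\in U$. The claim follows from
$$c_1(\cS)=\sum_{j=1}^t\big(c_1(\mathcal T_j)-c_1(\cS_{j-1})\big).$$

\medskip
{\bf Step 3} \quad $U=N^1(X)$.

Assume by contradiction that a nonzero $\alpha\in N_1(X)$ is orthogonal to $U$. On effective divisors $|D\cdot\alpha|$ is at most a constant times $D\cdot H^{n-1}$. So Corollary (\ref{count})(c) provides a constant $C$ such that
\begin{equation}\label{div}
|E\cdot\alpha|\le C\,E\cdot\beta\quad\text{for every effective divisor }E.
\end{equation}

Embed $\Omega_X$ in a direct sum of copies of $\Ol(mH)$. Then every $\cS\subseteq\Omega_X$ has $c_1(\cS)=m(\rk\cS)H-E$ with $E$ effective. By (\ref{div}) we get $|c_1(\cS)\cdot\alpha|\le C'+Cw(\cS)$, with $C'$ independent of $\cS$. By Corollary (\ref{count})(b) the nonzero values of $w$ are bounded away from zero, and by Step 2 we have $c_1(\cS)\cdot\alpha=0$ whenever $w(\cS)=0$. Hence, for a suitable $C''$,
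\begin{equation}\label{sheaf}
|c_1(\cS)\cdot\alpha|\le C''w(\cS)\quad\text{for every }\cS\subseteq\Omega_X .
\end{equation}

By (\ref{div}) and (\ref{sheaf}) the classes $\beta\pm s\alpha$ are admissible for small $s>0$. They belong to $\Gamma$, because $K_X\cdot\alpha=0$. This contradicts the extremality of $\beta$.
\end{proof}

\section{RC$_d$-manifolds: Picard number}

This section is devoted to Theorem (\ref{main1}). If $(X,H)$ is special, then $\rho_X\le2$, while $H^n\le d^n$ by Lemma (\ref{Vadm}) and Proposition (\ref{volume}), so the theorem holds. We therefore assume that $(X,H)$ is not special.

\begin{proof}[Proof of Theorem (\ref{main1}), parts (a) and (b)]
Apply Proposition (\ref{extreme}) to $\gamma=[V]$. By Corollary (\ref{count})(a) and (\ref{vbound}),
$$\rho_X\le n+e(nd-n-1)d^{n-1}<e\,n\,d^n .$$

If $\li$ is a covering family of lines, take instead $\gamma=[V]+\frac dn[\li]$. Since $-K_X\cdot\li\ge2$, the resulting class $\beta$ satisfies $H\cdot\beta\le(1+\frac1n)d$ and $-K_X\cdot\beta\ge2d/n$. By (\ref{vbound}) we have $v(\beta)\le n(n+1)^2/(2d)$, and so
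$$\rho_X\le n+e\,v(\beta)\,n\Big(1+\frac1n\Big)^nd^n\le n+\frac{e^2}{2}n^2(n+1)^2d^{n-1}\le4(n+1)^4d^{n-1}.\qedhere$$
\end{proof}

To remove the factor $e\,n$ we need a rational map to $\proj^n$ of small degree on $\beta$. It is obtained by rounding, and it is here that we use the foliations of Proposition (\ref{extreme}).

\begin{lemma}\label{map}
Let $\beta$ be as in Proposition (\ref{extreme}). There is a dominant rational map $\phi:X\dashrightarrow\proj^n$, given by a linear system without fixed components contained in some $|A|$, such that $A\cdot\beta\le(n+1)^3/v(\beta)$.
\end{lemma}

\begin{proof}
Choose a big $\Q$-divisor $L$ with $\vol(L)/(L\cdot\beta)^n$ close to $v(\beta)$. By Proposition (\ref{volume}) we can rescale it so that
$$\eps(L)>n+1\qquad\text{and}\qquad L\cdot\beta\le\frac{(n+1)^2}{v(\beta)}+1 .$$
By Lemma (\ref{wronski}) each $L+K_{\cF_j}$ is pseudoeffective. Let the $D_i$ be the $\beta$-trivial divisors. Write $(n+1)L\equiv\sum x_jK_{\cF_j}+\sum y_iD_i$, and consider the integral divisor
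$$L'=\sum\lceil x_j\rceil K_{\cF_j}+\sum\lceil y_i\rceil D_i .$$
The numbers $\theta_j=\lceil x_j\rceil-x_j$ are nonnegative and their sum is at most $n$. Hence
$$L'-L\equiv\sum\theta_j(L+K_{\cF_j})+\Big(n-\sum\theta_j\Big)L+\sum(\lceil y_i\rceil-y_i)D_i$$
is pseudoeffective. So $L'$ is big with $\eps(L')>n+1$, and by Proposition (\ref{adjjets}) some $n+1$ sections of $K_X+L'$ define a dominant map to $\proj^n$. Since $K_{\cF_j}\cdot\beta<0$,
$$(K_X+L')\cdot\beta\le-(n+1)+(n+1)L\cdot\beta\le(n+1)^3/v(\beta).$$
Removing the fixed components does not increase the degree on $\beta$.
\end{proof}

From now on we set
$$M=H+\frac{1}{n-1}K_X .$$
This $\Q$-divisor is nef and $M\cdot V\le d$, so $M^n\le d^n$. Part (c) of Theorem (\ref{main1}) is clear if $\rho_X+H^n<d^n/2$. Otherwise it follows from the next statement.

\begin{proposition}\label{adjoint}
Let $(X,H)$ be an RC$_d$-manifold which is not special, with $\rho_X+H^n\ge d^n/2$. Then
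$$\rho_X+H^n\le M^n+140(n+1)^5d^{n-1}.$$
\end{proposition}

\begin{proof}
Let $\beta$ be given by Proposition (\ref{extreme}) for $\gamma=[V]$, and set $v=v(\beta)$. We have $1\le H^n\le vd^n$, so Corollary (\ref{count})(a) gives
$$d^n/2\le n+k(\beta)+H^n\le(n+en+1)\,vd^n\le4(n+1)\,vd^n .$$
Hence the map $\phi$ of Lemma (\ref{map}) satisfies $A\cdot\beta\le a:=8(n+1)^4$.

Let $B$ be the sum of the $\beta$-trivial divisors. Choose a model $\pi:X'\to X$ which resolves $\phi$ and carries the divisor $G$ of Lemma (\ref{pencil}); then $\deg_\beta G\le nd$. Let $A'$ be the pull-back of $\Ol_{\proj^n}(1)$ to $X'$, so that $\pi_*A'=A$. Write $k(\beta)=k_0+k_1$, where $k_0$ is the number of components of $B$ which $\phi$ maps to a point.

\medskip
{\bf Step 1} \quad The components not mapped to a point.

Let $D'$ be the strict transform of such a component. Then $A'$ cuts on $D'$ a nontrivial base point free system, and $\pi$ is birational on $D'$. Hence the integer $D'\cdot A'\cdot(\pi^*H)^{n-2}$ is positive. By Corollary (\ref{mixed}),
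\begin{equation}\label{k1}
k_1\le G\cdot A'\cdot(\pi^*H)^{n-2}\le e^2n\,a\,d^{n-1}.
\end{equation}

\medskip
{\bf Step 2} \quad The components mapped to a point.

The map $\phi$ is a morphism outside a subset of codimension two, and its Jacobian determinant defines an effective divisor $R\sim K_X+(n+1)A$. Suppose that $\phi$ maps $D$ to a point. At a general point of $D$, the $n-1$ columns of the Jacobian matrix corresponding to directions tangent to $D$ are divisible by the equation of $D$. So $R$ contains $D$ with multiplicity at least $n-1$, and $R\cdot H^{n-1}\ge(n-1)k_0$.

For $0\le t\le1$ the divisor $H_t=(1-t)H+tM$ is nef and $H_t\cdot\beta\le d$. Since $R$ is effective and $M$ is nef,
$$R\cdot H_t^{n-1}\ge(1-t)^{n-1}(n-1)k_0 .$$
By Corollary (\ref{mixed}), $A\cdot H_t^{n-1}=A'\cdot(\pi^*H_t)^{n-1}\le e\,a\,d^{n-1}$. Since $(n-1)(M-H)\equiv R-(n+1)A$ and $\frac{n+1}{n-1}\le3$, we get
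\begin{equation}\label{k0}
M^n-H^n=n\int_0^1(M-H)\cdot H_t^{n-1}\,dt\ \ge\ k_0-3e\,n\,a\,d^{n-1}.
\end{equation}

Combining (\ref{k1}) and (\ref{k0}) with $\rho_X\le n+k_0+k_1$, we obtain
$$\rho_X+H^n\le M^n+(1+3e+e^2)\,n\,a\,d^{n-1}.$$
This proves the statement, as $1+3e+e^2<17$.
\end{proof}

\section{RC$_d$-manifolds: the border case}

We first prove Theorem (\ref{main3}) and then deduce Theorem (\ref{main2}).

\begin{proof}[Proof of Theorem (\ref{main3})]
The pair $(X,H)$ is not special. Otherwise we would have $\eps(H)\le2$ by Theorem (\ref{special}), and Proposition (\ref{volume}) would give $\rho_X+H^n\le2+2(n+1)d^{n-1}<d^n/2$.

Since $140(n+1)^5/d<\eta$, Proposition (\ref{adjoint}) yields $M^n>(1-2\eta)d^n$. Set $\ell=M\cdot V\le d$. By Proposition (\ref{volume}), applied to $[V]$ and $M$, we have $(1-\eps(M)/\ell)^{n+1}<2\eta=(n+1)^{-(n+1)}$. That is,
\begin{equation}\label{large}
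\eps(M)>\frac{n}{n+1}\,\ell .
\end{equation}

Take $\tau$, $\psi:X\dashrightarrow Y$ and $Y\to Z$ as in Theorem (\ref{mmp}). A general fiber $F$ is a terminal Fano variety, of dimension $r$ with $1\le r\le n$. Set $\sigma=\tau-\frac1{n-1}$. Then $M+\sigma K_X$ is pseudoeffective and $(\psi_*M)_{|F}\equiv-\sigma K_F$. Since $M$ is big, $\sigma>0$. Intersecting $M+\sigma K_X$ with $V$ we find $\sigma\le\ell/(n+1)$.

Sections of $mM$ give sections of $m\psi_*M$. If they separate $q$-jets at a general point of $X$, their restrictions separate $q$-jets at a general point of $F$. So by (\ref{large}) the Seshadri constant of $-K_F$ at a general point is greater than $n\ell/((n+1)\sigma)\ge n$. By Theorem (\ref{seshadri}), $F\simeq\proj^r$. This Seshadri constant is then $r+1$, so $r=n$ and $Y\simeq\proj^n$.

Finally $\psi_*H$ has degree $d'=(n+1)\tau$, and $(H+\tau K_X)\cdot V\ge0$ gives $d'\le d$.
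\end{proof}

\begin{lemma}\label{contraction}
Let $(X,H)$ be a polarized manifold which is not special, and $\psi:X\dashrightarrow Y$ a birational contraction onto a projective manifold with $\pic(Y)\simeq\mathbb Z$. Set $H_Y=\psi_*H$. Then
$$\rho_X+H^n\le H_Y^n+1 .$$
If equality holds, $\psi$ is the blow-up of finitely many distinct points and $H=\psi^*H_Y-\sum E_i$.
\end{lemma}

\begin{proof}
The divisor $H_Y$ is ample, and $\psi$ contracts $\rho_X-1$ prime divisors $E_i$. Let $W$ be the normalization of the graph of $\psi$, with projections $p:W\to X$ and $q:W\to Y$. The $q$-exceptional divisors are the strict transforms of the $E_i$ and the $p$-exceptional divisors.

Write $q^*H_Y=p^*H+E$, with $E$ a $q$-exceptional Cartier divisor. As $-E$ is $q$-ample, $E$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Its support contains every curve contracted by $q$, hence every $q$-exceptional divisor. Now
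$$H_Y^n-H^n=E\cdot\sum_{j=0}^{n-1}(q^*H_Y)^j\cdot(p^*H)^{n-1-j}.$$
The divisors $q^*H_Y$ and $p^*H$ are nef and their sum is ample, so each component of $E$ contributes a positive integer to the right side. This proves the inequality.

Assume that equality holds. Then $p$ has no exceptional divisor, so it is an isomorphism, $X$ being smooth. Thus $\psi$ is a morphism. Moreover $E=\sum E_i$ and $E_i\cdot\psi^*H_Y\cdot H^{n-2}=0$, so each $E_i$ is mapped to a point $y_i$.

Write $K_X=\psi^*K_Y+\sum a_iE_i$. Since $y_i$ is a smooth point, $a_i\ge n-1$, with equality only if $E_i$ corresponds to the exceptional divisor of the blow-up of $y_i$. The effective exceptional divisor $\sum(a_i-n+1)E_i$ is numerically equivalent over $Y$ to the nef divisor $K_X+(n-1)H$, so it is zero by the negativity lemma. Hence the $y_i$ are distinct, and $X$ is isomorphic in codimension one to their blow-up. The two varieties are isomorphic, because $-\sum E_i$ is ample over $Y$ on both.
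\end{proof}

\begin{proof}[Proof of Theorem (\ref{main2})]
The blow-ups in the statement satisfy $\rho_X+H^n=d^n+1$, and Example (\ref{points}) provides one with $\rho_X=d^n$. So it is enough to show that a pair with $\rho_X+H^n\ge d^n+1$ is one of these blow-ups.

\medskip
{\bf Case 1:} $d\ge300(n+1)^{n+6}$.

By Theorem (\ref{main3}) and its proof, $(X,H)$ is not special and has a birational contraction onto $\proj^n$ which sends $H$ to $\Ol(d')$, with $d'\le d$. By Lemma (\ref{contraction}) we must have $d'=d$ and equality, and the conclusion follows.

\medskip
{\bf Case 2:} $d=3$.

Suppose that $X$ is covered by lines. Then $\rho_X\le3$ by \cite[Theorem 1.1]{OP1}, and $\eps(H)\le1$. Proposition (\ref{volume}) gives $H^n\le3^n-2^{n+1}/3<3^n-2$, against our assumption.

So $X$ is not covered by lines. It is not special either, since $(\proj^2,\Ol(2))$ has no curve of degree three. By \cite[Theorem 1.1]{OP2} there is a birational morphism $\psi:X\to Y$ onto a manifold of Picard number one such that $(Y,H_Y)$, with $H_Y=\psi_*H$, is RC$_3$ and $-K_Y=\frac{n+1}{3}H_Y$. By Lemma (\ref{contraction}) and Proposition (\ref{volume}),
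$$3^n+1\le\rho_X+H^n\le H_Y^n+1\le3^n+1 .$$
Thus $H_Y^n=3^n$. By Proposition (\ref{volume}) this forces $\eps(H_Y)=3$, i.e.\ $\eps(-K_Y)=n+1$. Theorem (\ref{seshadri}) gives $(Y,H_Y)\simeq(\proj^n,\Ol(3))$, and the equality case of Lemma (\ref{contraction}) completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AI} F. Ambro and A. Ito, Successive minima of line bundles, Adv. Math. 365 (2020).
\bibitem{An} F. Angelini, Ample divisors on the blow up of $\proj^3$ at points, Manuscripta Math. 93 (1997).
\bibitem{Ba} E. Ballico, Ample divisors on the blow up of $\proj^n$ at points, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{BS} M. C. Beltrametti and A. J. Sommese, The adjunction theory of complex projective varieties, de Gruyter, 1995.
\bibitem{BY} P. Bie and Z. Yu, Sharp anticanonical volume bounds for Gorenstein Fano fourfold of Picard number one, arXiv:2610.09419.
\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
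\bibitem{Ca} F. Campana, Connexit\'e rationnelle des vari\'et\'es de Fano, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line bundles, J. Differential Geom. 42 (1995).
\bibitem{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, Restricted volumes and base loci of linear series, Amer. J. Math. 131 (2009).
\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, Movable curves and semistable sheaves, Int. Math. Res. Not. (2016).
\bibitem{IR} P. Ionescu and F. Russo, Conic-connected manifolds, J. Reine Angew. Math. 644 (2010).
\bibitem{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. 36 (1992).
\bibitem{KM} J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.
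\bibitem{Ku} O. K\"uchle, Ample line bundles on blown up surfaces, Math. Ann. 304 (1996).
\bibitem{La} R. Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.
\bibitem{LZ} Y. Liu and Z. Zhuang, Characterization of projective spaces by Seshadri constants, Math. Z. 289 (2018).
\bibitem{LyZ} K. Lyu and K. Zhang, Quantized volume comparison for Fano manifolds, II, arXiv:2608.17397.
\bibitem{Mi} Y. Miyaoka, Deformations of a morphism along a foliation and applications, Proc. Sympos. Pure Math. 46 (1987).
\bibitem{OP1} G. Occhetta and V. Paterno, Rationally cubic connected manifolds I: manifolds covered by lines, arXiv:1003.4936.
\bibitem{OP2} G. Occhetta and V. Paterno, Rationally cubic connected manifolds II, arXiv:1009.3811.
\bibitem{RC} Z. Ran and H. Clemens, A new method in Fano geometry, Int. Math. Res. Not. (2000).
\bibitem{Xu} K. Xu, Picard ranks and Hodge numbers of Calabi--Yau varieties, arXiv:2611.30618.
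\end{thebibliography}

\end{document}
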